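\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools,stmaryrd,booktabs}

\newcommand{\Semi}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\Trop}{\mathbb{T}}
\newcommand{\Vit}{\mathbb{V}}
\newcommand{\Lukas}{\mathbb{L}}
\newcommand{\Why}{\mathbb{W}}
\newcommand{\Sorb}{\mathbb{S}}
\newcommand{\Sinf}{\mathbb{S}^\infty}
\newcommand{\Ninf}{\mathbb{N}^\infty}
\newcommand{\Series}{\mathbb{N}^\infty[\![X]\!]}
\newcommand{\PosBool}{\mathrm{PosBool}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\val}[2]{#1\llbracket #2\rrbracket}
\newcommand{\pol}[2]{\langle #1\rangle_{#2}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Lit}{Lit}
\DeclareMathOperator{\sta}{st}
\DeclareMathOperator{\Ans}{Ans}
\DeclareMathOperator{\dom}{dom}

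\title{Pebble Games in Semiring Semantics: Bounded-Variable Equivalence Is Undecidable}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Pebble Games in Semiring Semantics}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Finite Model Theory}
\keywords{Semiring semantics, provenance, pebble games, undecidability}

\begin{document}
\maketitle

\begin{abstract}
Pebble games characterise equivalence in first-order logic with $k$ variables, and they decide it in polynomial time on finite structures. We study what remains of this method in semiring semantics. Brinke, Grädel, and Mrkonjić asked whether there are model comparison games that are sound and complete on all semirings, and proposed to investigate pebble games in this setting.

We prove that no effective game of this kind exists for $k$-variable equivalence. For every $k\geq 2$, it is undecidable whether two given \emph{finite} interpretations assign the same value to all sentences with $k$ variables. This holds on the standard provenance semirings $\Bool[X]$, $\Sorb[X]$, $\Sinf[X]$ and $\Series$, with two indeterminates, on a fixed universe, and for interpretations that differ in a single literal. On the first three of these semirings, equivalence in full first-order logic is nevertheless decidable. The proof hides the difference between the interpretations in one monomial and uses a randomised strategy for Duplicator to determine when a sentence can expose it.

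On the other standard semirings that we consider, $k$-variable equivalence is decidable. In particular, pebble games decide it in polynomial time on the tropical and Viterbi semirings, where the corresponding $m$-move games are incomplete. We also confirm the conjecture of Brinke, Grädel, and Mrkonjić that there is no semiring on which fixed-point logic expresses all polynomial-time properties.
\end{abstract}

\section{Introduction}

In \emph{semiring semantics}, the value of a logical statement is an element of a commutative semiring. The idea comes from the work of Green, Karvounarakis, and Tannen on the provenance of database queries \cite{GKT07}: facts carry annotations, alternatives are added, and joint uses are multiplied. Grädel and Tannen extended it to full first-order logic \cite{GT17}, and it now also covers guarded and fixed-point logics \cite{DG20,DGNT21}. The value of a sentence may be a cost in the tropical semiring $\Trop$, a confidence score in the Viterbi semiring $\Vit$, a number of proofs in $\N$, or a polynomial that records which facts these proofs use. The most general semiring of polynomials is $\N[X]$. Its idempotent and absorptive counterparts are $\Bool[X]$ and $\Sorb[X]$, and fixed points are evaluated in $\Sinf[X]$ or in the semiring $\Series$ of formal power series.

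The model theory of this semantics asks which classical theorems survive on which semirings. Results are known for the axiomatisation of finite interpretations \cite{GM21}, 0-1 laws \cite{GHNW22}, locality \cite{BGN23} and preservation theorems \cite{BDGP26}. Brinke, Grädel, and Mrkonjić \cite{BGM24} examined Ehrenfeucht--Fraïssé games. They determined where the $m$-move games are sound, showed that completeness usually fails, and designed a sound and complete game for lattice semirings. They asked whether sound and complete games can be found for more, or even all, semirings. They also proposed the study of $k$-pebble games, and conjectured that fixed-point logic falls short of polynomial time on every semiring.

\medskip
This paper is about pebble games and the relation $\equiv^k$ of indistinguishability by first-order sentences with $k$ variables. This is the equivalence that underlies the classical analysis of modal and fixed-point logics. Its usefulness rests on the following theorem \cite{Barwise77,Immerman82} (see also \cite{EF99}).

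\begin{theorem}[Barwise, Immerman]\label{thm:classical}
For structures $\mathfrak A$ and $\mathfrak B$ with at most $n$ elements, the following are equivalent:
\begin{bracketenumerate}
\item $\mathfrak A\equiv^k\mathfrak B$;
\item Duplicator wins the $k$-pebble game on $\mathfrak A$ and $\mathfrak B$;
\item $\mathfrak A$ and $\mathfrak B$ agree on all $k$-variable sentences of quantifier rank at most $2n^k+k$.
\end{bracketenumerate}
\end{theorem}

In particular, $\equiv^k$ is decidable in polynomial time; in fact it is complete for this class \cite{Grohe99}. In view of \cite{BGM24}, one expects that the rules of the game have to be adapted to the semiring. We therefore allow any rules, and only ask that a win of Duplicator can be verified.

\begin{definition}\label{def:effective}
Consider a game played on pairs $\pi_A,\pi_B$ of finite model-defining $\Semi$-interpretations. It is \emph{sound} for $\equiv^k$ if a win of Duplicator implies $\pi_A\equiv^k\pi_B$, and \emph{complete} if the converse holds. It is \emph{effective} if the set of pairs on which Duplicator wins is recursively enumerable.
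\end{definition}

Every game with a finite computable arena and one of the usual winning conditions is effective. So is every game whose winning strategies have finite checkable descriptions, such as back-and-forth systems. Our main result rules out all of them.

\begin{theorem}\label{thm:main}
For every $k\geq 2$ there are a finite vocabulary $\tau$ and a finite universe $U$ with the following property. Let $\Semi$ be $\Bool[X]$ or $\Series$ with $|X|\geq1$, or $\Sorb[X]$ or $\Sinf[X]$ with $|X|\geq 2$. Then it is $\Pi^0_1$-complete to decide whether $\pi_0\equiv^k\pi_1$, given model-defining $\Semi$-interpretations $\pi_0,\pi_1$ of $\tau$ on $U$ whose values are polynomials. This holds even if $\pi_0$ and $\pi_1$ differ in only one literal. Hence no effective game is sound and complete for $\equiv^k$ on $\Semi$.
\end{theorem}

Statement (3) of \cref{thm:classical} fails as well. On the fixed universe $U$, the quantifier rank needed to separate two inequivalent interpretations is not bounded by any computable function of their description. The cause is the restriction on the variables: full elementary equivalence of finite interpretations is decidable on $\Bool[X]$, $\Sorb[X]$ and $\Sinf[X]$ (\cref{prop:elementary}). We derive \cref{thm:main} from a simple algebraic condition on the semiring, which also holds for the semiring that records the three lowest costs instead of only the lowest one.

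On all remaining semirings treated in \cite{BGM24}, $k$-variable equivalence is decidable, as summarised in \cref{fig:summary}. On $\Trop$ and $\Vit$, the bijective pebble game is complete as soon as one non-Boolean value occurs, although the $m$-move bijection game is incomplete there. We also prove the conjecture on fixed-point logic (\cref{thm:cfi}). That proof is short and follows the route suggested in \cite{BGM24}.

\begin{figure}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Semiring & Deciding $\equiv^k$ & Sound and complete game & \\
\midrule
$\N$, $\N[X]$ & polynomial time & bijective & \cref{thm:complete}\\
$\Trop\cong\Vit$ & polynomial time & bijective or classical & \cref{thm:complete}\\
fully idempotent, $\Why[X]$, $\Lukas$, $\Ninf$ & decidable & & \cref{prop:decidable}\\
$\Bool[X]$, $\Sorb[X]$, $\Sinf[X]$, $\Series$ & undecidable & no effective one & \cref{thm:main}\\
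\bottomrule
\end{tabular}
\caption{Equivalence of finite interpretations for fixed $k\geq2$ and finite $X$ with $|X|\geq 2$. Real values are assumed to be given as rationals.}
\label{fig:summary}
\end{figure}

\medskip
Undecidability is familiar when two formulae are compared on all interpretations, as in query containment (see \cite{BNPPT26} for the situation on semirings). Here both interpretations are finite and given. The closest earlier results concern automata: the threshold problem for probabilistic automata is undecidable \cite{Paz71}, even for fixed transition matrices \cite{Rote24}, and so is the equivalence of tropical weighted automata \cite{Krob94}. They do not transfer directly, because a $k$-variable formula can do much more than follow a word. On $\Trop$, it can count the elements of each type, and this makes equivalence easy.

Our construction takes this power away. The two interpretations differ by one monomial, and this difference disappears when it is multiplied by the value of almost any other informative literal. That multiplication in $\Bool[X]$ and $\Sorb[X]$ can erase differences was already used by Grädel and Mrkonjić \cite{GM21} to find equivalent but non-isomorphic interpretations. We show that the few proofs which could expose the monomial can be moved to another part of the interpretation by random bijections. There they produce the missing monomial, provided that a certain sum of weights is non-negative. Its expectation is governed by a threshold problem for products of matrices.

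\section{Semiring semantics}

We follow \cite{GT17,BGM24}. Universes are finite and non-empty, vocabularies are finite and relational with positive arities, and $X$ is a finite set of indeterminates.

\begin{definition}[Semiring]
A \emph{semiring} $\Semi=(S,+,\cdot,0,1)$ consists of two commutative monoids $(S,+,0)$ and $(S,\cdot,1)$ with $0\neq1$, where multiplication distributes over addition and $0\cdot s=0$. We always assume that the natural order, given by $s\leq s+t$, is antisymmetric. The semiring is \emph{idempotent} if $s+s=s$ for all $s$, and \emph{fully idempotent} if also $s\cdot s=s$.
\end{definition}

In particular, a sum is zero only if all its summands are.

\subparagraph*{Application semirings}
Besides the Boolean semiring $\Bool$, the natural semiring $\N$ and its extension $\Ninf$ by an infinite element, we use the following.
\begin{itemize}
\item The tropical semiring $\Trop=([0,\infty],\min,+,\infty,0)$ and its isomorphic copy $\Vit=([0,1],\max,\cdot,0,1)$.
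\item The Łukasiewicz semiring $\Lukas$ on $[0,1]$, with addition $\max$ and product $\max(s+t-1,0)$.
\item The semiring $\Trop_3$ of the three lowest costs. Its elements are the subsets of $\N$ of size at most three. The sum of two sets consists of the three least elements of their union, and their product of the three least elements of their sumset.
\end{itemize}

\subparagraph*{Provenance semirings}
The elements of $\Bool[X]$ are polynomials without coefficients, that is, finite sets of monomials. A monomial \emph{absorbs} its multiples, and $\Sorb[X]$ arises from $\Bool[X]$ by deleting from each polynomial the monomials absorbed by other ones. In $\Sinf[X]$, exponents may also be infinite. Dropping exponents from $\Bool[X]$ and $\Sorb[X]$ gives the finite semirings $\Why[X]$ and $\PosBool[X]$. Finally, $\Series$ consists of the formal power series with coefficients in $\Ninf$.

\begin{definition}[$\Semi$-interpretation]
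Let $\Lit_A(\tau)$ be the set of literals $R\bar a$ and $\neg R\bar a$ with $R\in\tau$ and $\bar a$ from $A$. An \emph{$\Semi$-interpretation} is a map $\pi\colon\Lit_A(\tau)\to S$. It is \emph{model-defining} if for every atom $R\bar a$, precisely one of $\pi(R\bar a)$ and $\pi(\neg R\bar a)$ is zero.
\end{definition}

Formulae are in negation normal form. The value $\val{\pi}{\phi(\bar a)}$ is computed by giving equalities and inequalities their truth value $0$ or $1$, reading $\lor$ and $\exists$ as sums, and reading $\land$ and $\forall$ as products. We write $\phi^n$ for the $n$-fold conjunction of $\phi$. A \emph{local isomorphism} from $\pi_A$ to $\pi_B$ is an injective partial map that preserves the values of all literals over its domain.

\begin{definition}[Equivalence]
We write $(\pi_A,\bar a)\equiv^k(\pi_B,\bar b)$ if $\val{\pi_A}{\phi(\bar a)}=\val{\pi_B}{\phi(\bar b)}$ for all first-order formulae $\phi(\bar x)$ that use only the variables $x_1,\dots,x_k$. We write $\equiv^k_m$ if this is required only up to quantifier rank $m$, and $\equiv$ if it is required for all first-order formulae.
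\end{definition}

An \emph{evaluation strategy} for a sentence $\phi$ on a universe $A$ is a finite tree $\TT$ whose nodes are labelled with a subformula and a partial assignment. The root is $(\phi,\emptyset)$. A node $(\psi_1\land\psi_2,\alpha)$ has the children $(\psi_1,\alpha)$ and $(\psi_2,\alpha)$, and a node $(\psi_1\lor\psi_2,\alpha)$ has exactly one of them. A node $(\forall x\,\psi,\alpha)$ has the children $(\psi,\alpha[x\mapsto a])$ for all $a\in A$, and a node $(\exists x\,\psi,\alpha)$ has exactly one of them. The leaves are instantiated literals, equalities or inequalities, and $\val{\pi}{\TT}$ is the product of their values. Induction and distributivity give the following known fact \cite{GT17,GT20}.

\begin{lemma}[Sum of strategies]\label{lem:strategies}
For every sentence $\phi$, we have $\val{\pi}{\phi}=\sum_{\TT}\val{\pi}{\TT}$, where $\TT$ ranges over the evaluation strategies for $\phi$ on the universe of $\pi$.
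\end{lemma}

\section{Bijective pebble games}

The bijective $k$-pebble game of Hella \cite{Hella96} makes sense for arbitrary $\Semi$-interpretations. Its positions are local isomorphisms with at most $k$ elements, starting with the empty map. In each round, Spoiler restricts the current map to a map $f$ with fewer than $k$ elements, Duplicator provides a bijection $h\colon A\to B$, and Spoiler picks $a\in A$. Duplicator loses unless $f\cup\{(a,h(a))\}$ is again a position, and she wins if she can play forever.

Equivalently, she wins if there is a \emph{bijective $k$-system}. This is a non-empty set $\mathcal I$ of positions, closed under restriction, such that for each $f\in\mathcal I$ with $|\dom f|<k$ there is a bijection $h\colon A\to B$ with $f\cup\{(a,h(a))\}\in\mathcal I$ for all $a\in A$. For fixed $k$, the winner can be found in polynomial time by deleting positions that violate these conditions. This needs only bipartite matching and equality tests between values of literals.

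\subsection{Soundness and the limits of fixed-point logic}

Suppose that all chains in $\Semi$ have suprema and infima. Then a formula $[\mathbf{lfp}\,R\bar x.\,\psi](\bar y)$ or $[\mathbf{gfp}\,R\bar x.\,\psi](\bar y)$, with $R$ positive in $\psi$, is evaluated by the usual transfinite iteration on $\Semi$-valued relations, with pointwise suprema or infima at limit stages \cite{DGNT21}. We may assume that all free first-order variables of $\psi$ are among $\bar x$, since parameters can be made arguments of $R$ without changing the stages. The \emph{width} of a sentence of this form is its number of first-order variables.

The first-order case of the next proposition was noted in \cite{BGM24}. Similar arguments are used for logics with aggregation \cite{HLNW01}.

\begin{proposition}\label{prop:sound}
If Duplicator wins the bijective $k$-pebble game on $\pi_A$ and $\pi_B$, then $\pi_A$ and $\pi_B$ agree on all first-order sentences of width at most $k$. The same holds for fixed-point sentences whenever these are defined on $\Semi$.
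\end{proposition}

\begin{proof}
Let $\mathcal I$ be a bijective $k$-system. Call a pair of $\Semi$-valued relations $R^A,R^B$ \emph{invariant} if $R^A(\bar a)=R^B(f(\bar a))$ for all $f\in\mathcal I$ and all $\bar a$ from $\dom f$. We show by induction that every formula of width at most $k$ defines an invariant pair, provided that its free relation variables are interpreted by invariant pairs.

This is clear for literals and connectives. A formula $\exists x\,\psi$ or $\forall x\,\psi$ has fewer than $k$ free variables. Restrict $f$ to their values and take the bijection provided by $\mathcal I$. By induction, it matches each summand or factor on $A$ with an equal one on $B$. For a fixed-point formula, the initial stage is invariant, the induction hypothesis for its body handles successor stages, and pointwise suprema and infima preserve invariance.
\end{proof}

For a graph $G$, let $\pi_G$ give the value $0$ to the literals that are false in $G$, one fixed non-zero value to the true atoms, and one fixed non-zero value to the true negated atoms. The next theorem confirms the conjecture from \cite{BGM24}, however a property is to be read off from the values of sentences.

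\begin{theorem}\label{thm:cfi}
There is an isomorphism-closed class $\mathcal C$ of finite graphs, decidable in polynomial time, such that for every semiring and every set $\Phi$ of first-order or fixed-point sentences of bounded width, there are graphs $G\in\mathcal C$ and $G'\notin\mathcal C$ with $\val{\pi_G}{\phi}=\val{\pi_{G'}}{\phi}$ for all $\phi\in\Phi$.
\end{theorem}

\begin{proof}
By \cite{CFI92,Hella96}, there is such a polynomial-time class $\mathcal C$ for which, for every $k$, Duplicator wins the classical bijective $k$-pebble game on some $G\in\mathcal C$ and $G'\notin\mathcal C$. The local isomorphisms from $G$ to $G'$ are exactly those from $\pi_G$ to $\pi_{G'}$, so \cref{prop:sound} applies.
\end{proof}

\subsection{Completeness and decidability}

Call a $\Trop$-interpretation \emph{$k$-Boolean} if all literals with at most $k$ distinct elements have value $0$ or $\infty$. These two values form a copy of $\Bool$. Thus the classical $k$-pebble game characterises $\equiv^k$ on model-defining $k$-Boolean interpretations. In all other cases the logic can count.

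\begin{theorem}\label{thm:complete}
Let $\pi_A,\pi_B$ be model-defining interpretations in $\N$, $\N[X]$ or $\Trop$. In the last case, assume that they are not both $k$-Boolean. Then $\pi_A\equiv^k\pi_B$ if, and only if, Duplicator wins the bijective $k$-pebble game.
\end{theorem}

\begin{proof}
One direction is \cref{prop:sound}. Suppose that $\pi_A\equiv^k\pi_B$. Let $\mathcal I$ consist of all maps $\bar a\mapsto\bar b$ between tuples of at most $k$ distinct elements with $(\pi_A,\bar a)\equiv^k(\pi_B,\bar b)$. This is a non-empty set of local isomorphisms that is closed under restriction. Fix such tuples of length less than $k$, and let $P$ be the finite collection of all extensions $\bar aa$ and $\bar bb$. We must show that each $\equiv^k$-class in $P$ has equally many members of both kinds. Choose $k$-variable formulae $\psi_1,\dots,\psi_r$, with $r\geq1$, that together separate all inequivalent members of $P$.

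On $\N$ and $\N[X]$, let $\psi$ be the disjunction of $N^j$ copies of each $\psi_j$. A non-zero polynomial has finitely many roots, so for large $N$ the formula $\psi$ takes different values on different classes. The formulae $\exists x\,(x=x)$ and $\exists x\,\psi^n$ show that the multisets of the values $\val{\pi_A}{\psi(\bar a,a)}$ and $\val{\pi_B}{\psi(\bar b,b)}$ have the same power sums for all exponents $n\geq0$. Since Vandermonde matrices over the field $\mathbb Q(X)$ are invertible, the multisets are equal.

On $\Trop$, the assumption yields an atom $R\bar y$ such that $\gamma\coloneqq\forall x_1\dots\forall x_k\,(R\bar y\lor\neg R\bar y)$ has a value $c$ with $0<c<\infty$ in one of the interpretations, and hence in both. Replacing $\psi_j$ by $\psi_j\lor\gamma^n$ for large $n$, we may assume that all values of the $\psi_j$ on $P$ are finite. For large $N$, the formula $\psi\coloneqq\gamma\land\bigwedge_j\psi_j^{N^j}$ then takes positive finite values, which are different on different classes. Evaluating $\forall x\,(\psi^n\lor\gamma^{n'})$ and dividing by $n$ gives
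\[
\sum_{a\in A}\min\bigl(\val{\pi_A}{\psi(\bar a,a)},z\bigr)=\sum_{b\in B}\min\bigl(\val{\pi_B}{\psi(\bar b,b)},z\bigr)
\]
for $z=cn'/n$, and by continuity for all $z\geq0$. The right derivative of each side counts the values greater than $z$. So the two multisets of values are again equal.
\end{proof}

\begin{proposition}\label{prop:decidable}
The relation $\equiv^k$ is decidable on $\Ninf$, and on every semiring with computable operations and decidable equality whose finitely generated subsemirings are finite. The latter include $\Why[X]$, the rational part of $\Lukas$, and all computable fully idempotent semirings.
\end{proposition}

\begin{proof}
Record for each $k$-variable formula its set of free variables and its table of values on $A^k$ and $B^k$. The record of a compound formula is computed from those of its parts. If all values lie in a finite subsemiring, we can thus generate all records and inspect those of sentences.

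For $\Ninf$ we use polynomial grammars. These have finitely many nonterminals that generate rational vectors by finitely many rules $Y\to p(Y_1,\dots,Y_j)$, where $j\geq0$ and $p$ is a polynomial map. It is decidable whether a nonterminal generates only zero vectors \cite{SMK18,Bojanczyk19}. Let the \emph{pattern} of a formula consist of its free variables and the information which entries of its table are $0$ and which are $\infty$. The pattern of a compound formula is determined by the patterns of its parts, and given these, its finite entries are polynomials in their finite entries. So the tables are generated by a polynomial grammar with the patterns as nonterminals. For each pattern that is realised by a sentence, we check that it agrees on $A$ and $B$ and, if the values are finite, that their difference is always zero.
\end{proof}

\section{Undecidability of \texorpdfstring{$k$}{k}-variable equivalence}

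\subsection{Semirings with gaps}

From now on, $[i,j]$ denotes an interval of integers, and $I+J$ is the sumset of $I,J\subseteq\Z$. Given semiring elements $s,t$ and a set $I\subseteq[-r,r]$, put
\[
\pol{I}{r}\coloneqq\sum_{i\in I}s^{r+i}\,t^{r-i}.
\]
If $e$ is an element with $e+e=e$, then multiplication by $e$ makes coefficients irrelevant, so
\begin{equation}\label{eq:rules}
e\pol{I}{r}\pol{J}{r'}=e\pol{I+J}{r+r'}\qquad\text{and}\qquad e\pol{I}{r}+e\pol{J}{r}=e\pol{I\cup J}{r}.
\end{equation}

\begin{definition}\label{def:gaps}
A semiring \emph{has gaps} if it contains elements $e,s,t$ with $e+e=e$ such that
\[
e\pol{[-r,2]\setminus\{0\}}{r}\neq e\pol{[-r,2]}{r}\qquad\text{for all }r\geq2.
\]
\end{definition}

In words, the monomial $s^rt^r$ is not made redundant by the surrounding monomials of the same degree. This fails on $\Trop$, but it holds on the following semirings.

\begin{center}
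\begin{tabular}{c||c|c|c|c}
 & $\Bool[X]$ & $\Sorb[X]$, $\Sinf[X]$ & $\Series$ & $\Trop_3$\\ \hline\hline
$e$ & $1$ & $1$ & $\infty$ & $\{0\}$\\
$s$ & $x$ & $x$ & $x$ & $\{0\}$\\
$t$ & $1$ & $y$ & $1$ & $\{1\}$
\end{tabular}
\end{center}

\begin{theorem}\label{thm:gaps}
For every $k\geq2$ there are a finite vocabulary $\tau$ and a finite universe $U$ such that, on every semiring with gaps, it is $\Pi^0_1$-hard to decide $\pi_0\equiv^k\pi_1$ for model-defining interpretations of $\tau$ on $U$ that differ in one literal and whose values are given as polynomials in $e,s,t$.
\end{theorem}

We fix $k\geq2$ and a semiring with gaps. Since $es^rt^r\neq0$ for all $r\geq 2$, the elements $\pol{I}{r}$ and $e\pol{I}{r}$ are non-zero whenever $I$ is non-empty. The two values of the literal in which $\pi_0$ and $\pi_1$ differ will be $e\pol{H}{2}$ and $e\pol{H^+}{2}$, where
\[
H\coloneqq\{-2,-1,1,2\}\qquad\text{and}\qquad H^+\coloneqq[-2,2].
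\]
The monomials $s^4,s^3t,st^3,t^4$ of $\pol{H}{2}$ are known in commutative algebra as the generators of the standard example of an ideal that differs from its Ratliff--Rush closure \cite{RR78}. Call a set $J\subseteq\Z$ \emph{thick} if for every $j\in J$ it contains $j-1$ or $j+1$. The sets $H$ and $H^+$ are thick, and so is every interval with at least two elements.

\begin{lemma}\label{lem:thick}
If $J\subseteq[-r,r]$ is thick, then $e\pol{H}{2}\pol{J}{r}=e\pol{H^+}{2}\pol{J}{r}$.
\end{lemma}

\begin{proof}
Each $j\in J$ can be written as $1+(j-1)$ or $-1+(j+1)$ with the second summand in $J$. Hence $H+J=H^++J$, and \eqref{eq:rules} applies.
\end{proof}

\subsection{From matrix products to regular graphs}

For a family of matrices $N_\sigma$ and a word $w=\sigma_1\dots\sigma_n$, let $N_w\coloneqq N_{\sigma_1}\cdots N_{\sigma_n}$. We reduce from the following version of the threshold problem. It is essentially known \cite{Paz71,Rote24}, and we include the short proof.

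\begin{lemma}\label{lem:matrices}
There are a finite alphabet $\Sigma$ and matrices $N_\sigma\in\Z^{6\times6}$, for $\sigma\in\Sigma$, such that it is $\Pi^0_1$-hard to decide, given $v\in\Z^6$, whether $(N_wv)_1\geq0$ for all $w\in\Sigma^*$.
\end{lemma}

\begin{proof}
The textbook reduction to the modified Post correspondence problem \cite[Section~8.5]{HU79} uses the input of the Turing machine only in the initial pair. For a universal machine, it gives fixed pairs of words $(y_\sigma,z_\sigma)_{\sigma\in\Sigma}$ for which it is $\Sigma^0_1$-hard to decide whether a given pair $(y,z)$ can be made equal by repeatedly appending pairs from this list.

Read the letters as non-zero digits in a suitable base. Then pairs of words are injectively coded by pairs $(a,b)$ of integers, and appending $(y_\sigma,z_\sigma)$ is an affine map with integer coefficients. The entries of the vector $\bigl((a-b)^2-1,\,ab,\,b^2,\,a,\,b,\,1\bigr)$ form a $\Z$-basis of the integer polynomials in $a,b$ of degree at most two. So each of the affine maps acts on this vector by an integer matrix $N_\sigma$. The first entry is negative if, and only if, $a=b$.
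\end{proof}

We realise these matrices by walks in a regular graph, using a variant of Turakainen's passage from integer matrices to stochastic ones \cite{Turakainen69}. A formula can also follow edges backwards, and it can range over all neighbours except the one it came from. We have to make sure that neither possibility leads to negative values.

Let $\Lambda\coloneqq\Sigma\cup\{\bar\sigma:\sigma\in\Sigma\}$, with $\bar{\bar\sigma}=\sigma$. A \emph{$d$-regular $\Sigma$-graph} is a finite simple graph in which every edge has a direction and a label from $\Sigma$, such that every vertex has $d$ outgoing and $d$ incoming edges with each label. If there is a $\sigma$-edge from $a$ to $b$, then $b$ is a \emph{$\sigma$-neighbour} of $a$, and $a$ is a \emph{$\bar\sigma$-neighbour} of $b$. The \emph{colour} of a pair $(a,b)$ of distinct vertices is $\lambda\in\Lambda$ if $b$ is a $\lambda$-neighbour of $a$, and $\bot$ if they are not adjacent. Let $A_\lambda$ be the adjacency matrix of the colour $\lambda$. For a function $c$ on the vertices, $(A_wc)(a)$ is thus the sum of $c$ over the endpoints of all walks from $a$ with label $w\in\Lambda^*$.

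\begin{lemma}\label{lem:graph}
There are integers $d,\rho\geq2$ and a $d$-regular $\Sigma$-graph $G_0$ with a vertex $p$ such that from every $v\in\Z^6$ one can compute integer weights $c$ on the vertices with the following properties:
\begin{bracketenumerate}
\item $(A_wc)(p)=3(4\rho)^{|w|}(N_wv)_1$ for all $w\in\Sigma^*$;
\item $(A_wc)(p)\geq0$ for all $w\in\Lambda^*\setminus\Sigma^*$;
\item $\bigl(A_{w_1}(A_{\bar\lambda}A_\lambda-d\,\Id)A_{w_2}c\bigr)(p)\geq0$ for all $w_1,w_2\in\Lambda^*$ and $\lambda\in\Lambda$.
\end{bracketenumerate}
\end{lemma}

\begin{proof}
Put $N_{\bar\sigma}\coloneqq N_\sigma^\top$. Fix an integer $\beta\geq2$ that bounds the sum of the absolute values in each row of each $N_\lambda$. Let $L_\sigma$ be the $6\times6$ matrix with entry $\beta$ on the diagonal and in position $(2,1)$, and $0$ elsewhere, and put $L_{\bar\sigma}\coloneqq L_\sigma^\top$. Then $L_w(1,2)=0$ for $w\in\Sigma^*$, and $L_w(1,2)\geq\beta^{|w|}$ for all other $w\in\Lambda^*$. With $\|v\|$ denoting the maximum norm, define
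\[
g(w)\coloneqq(N_wv)_1+2\|v\|\,L_w(1,2).
\]
For $w\in\Sigma^*$ we have $g(w)=(N_wv)_1$. Since $|(N_wv)_1|\leq\|v\|\beta^{|w|}$, all other words satisfy $g(w)\geq\|v\|\,L_w(1,2)\geq0$. Now let $w=w_1w_2$ and $w'=w_1\bar\lambda\lambda w_2$. Then $w'\notin\Sigma^*$, and $L_{\bar\lambda}L_\lambda\geq\beta^2\Id$ entrywise. Hence $L_{w'}(1,2)\geq4\max(L_w(1,2),\beta^{|w|})$, and therefore
\begin{equation}\label{eq:bonus}
g(w')\geq\|v\|\,L_{w'}(1,2)\geq\max(g(w),0).
\end{equation}

Let $\rho\coloneqq6\beta$, $d_0\coloneqq2\rho\beta$ and $d\coloneqq24d_0=8\rho^2$. The graph has $24$ blocks, indexed by the triples $(i,\epsilon,\delta)\in[1,6]\times\{\pm1\}^2$. Each block is a copy of a finite cyclic group that is large enough to contain ordered sets $Z_\sigma$ of size $2d_0$, for $\sigma\in\Sigma$, such that all the sets $Z_\sigma$ and $-Z_\sigma$ are pairwise disjoint. We draw a $\sigma$-edge from $z$ in block $(i,\epsilon,\delta)$ to $z'$ in block $(j,\epsilon',\delta')$ if $z'-z$ is among the first
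\[
d_0+\rho\,\epsilon\epsilon'N_\sigma(i,j)+\rho\,\delta\delta'L_\sigma(i,j)
\]
elements of $Z_\sigma$. This number lies in $[0,2d_0]$. It is the number of $\sigma$-neighbours that each vertex of the first block has in the second, and also the number of $\bar\sigma$-neighbours that each vertex of the second block has in the first. Summing over the signs shows that $G_0$ is a $d$-regular $\Sigma$-graph.

For $x,y\in\Z^6$, let $c_{x,y}$ take the value $\epsilon x_i+\delta y_i$ on the block $(i,\epsilon,\delta)$. Summing over the signs again gives $A_\lambda c_{x,y}=4\rho\,c_{N_\lambda x,L_\lambda y}$ for all $\lambda\in\Lambda$. Take $p$ in the block $(1,1,1)$ and $c\coloneqq3c_{v,y}$ with $y=(0,2\|v\|,0,0,0,0)$. Then $(A_wc)(p)=3(4\rho)^{|w|}g(w)$ for all $w\in\Lambda^*$, which proves (1) and (2). The quantity in (3) equals $3(4\rho)^{|w|}\bigl(16\rho^2g(w')-8\rho^2g(w)\bigr)$, which is non-negative by \eqref{eq:bonus}.
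\end{proof}

\subsection{The two interpretations}

Let $G$ be the disjoint union of twelve copies of $G_0$, with vertex set $V$. From now on, $A_\lambda$ refers to $G$. Given $v\in\Z^6$, we define weights $c\colon V\to\Z$ as follows.
\begin{itemize}
\item The first copy contains $p$ and has the weights from \cref{lem:graph}. Let $C$ be their largest absolute value, and put $r\coloneqq C+1$.
\item The vertices of the second copy have weight $0$ and are called \emph{neutral}. We fix a neutral vertex $q$.
\item The vertices of the other ten copies have weight $C$ and are called \emph{high}.
\end{itemize}

For $k=2$ the universe is just $V$. For larger $k$, we make access to the graph depend on $k-2$ further elements, which keeps the additional variables occupied. Let
\[
U\coloneqq K_1\sqcup\dots\sqcup K_{k-2}\sqcup V,
\]
where each $K_j$ is a copy of the symmetric group on $V$. These $k-1$ sets are the \emph{sorts}, and the elements of the $K_j$ are \emph{keys}. A \emph{frame} is a set $F$ with exactly one element of each sort. We also write it as a tuple $\bar\kappa a$ with $\kappa_j\in K_j$ and $a\in V$. Its \emph{state} is the vertex
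\[
\sta(\bar\kappa a)\coloneqq(\kappa_1\circ\dots\circ\kappa_{k-2})(a),
\]
and its \emph{weight} is the weight of its state. Let $\bar\iota$ be the tuple of identity permutations, so that $\sta(\bar\iota a)=a$. For $k=2$, a frame is a single vertex and is its own state.

The vocabulary $\tau$ consists of $k$-ary symbols $E_\sigma$, for $\sigma\in\Sigma$, and two $(k-1)$-ary symbols $W$ and $M$. Neither $U$ nor $\tau$ depends on $v$. The interpretations $\pi_0$ and $\pi_1$ are given in \cref{fig:interpretations}. They are model-defining and differ only in the literal $M\bar\iota q$.

\begin{figure}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l||c|c}
Atom & Value & Value of the negation\\ \hline\hline
$E_\sigma\bar\kappa ab$, if $\sta(\bar\kappa b)$ is a $\sigma$-neighbour of $\sta(\bar\kappa a)$ & $1$ & $0$\\
every other $E_\sigma$-atom & $0$ & $1$\\ \hline
$W\bar\kappa a$, if $\sta(\bar\kappa a)$ is neutral & $\pol{\{0\}}{r}$ & $0$\\
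$W\bar\kappa a$, if $\sta(\bar\kappa a)$ is not neutral & $\pol{[-r,c(\sta(\bar\kappa a))]}{r}$ & $0$\\
every other $W$-atom & $0$ & $1$\\ \hline
$M\bar\iota q$ in $\pi_0$ & $e\pol{H}{2}$ & $0$\\
$M\bar\iota q$ in $\pi_1$ & $e\pol{H^+}{2}$ & $0$\\
$M\bar\iota p$ & $e\pol{H^+}{2}$ & $0$\\
every other $M$-atom & $0$ & $\pol{\{0,1\}}{1}$
\end{tabular}
\caption{The interpretations $\pi_0$ and $\pi_1$. Here $\bar\kappa a$ and $\bar\kappa b$ are frames.}
\label{fig:interpretations}
\end{figure}

\begin{proposition}\label{prop:separate}
If $(N_wv)_1<0$ for some $w\in\Sigma^*$, then $\pi_0\not\equiv^k\pi_1$.
\end{proposition}

\begin{proof}
Let $\bar z=z_1\dots z_{k-2}$. Starting with $W\bar zx$ for the empty word, define
\[
\psi_{\sigma w}(\bar z,x)\coloneqq\forall y\,\bigl(\neg E_\sigma\bar zxy\lor(E_\sigma\bar zxy\land\psi_w(\bar z,y))\bigr),
\]
where $\psi_w(\bar z,y)$ is obtained by exchanging $x$ and $y$ throughout. The sentence $\phi_w\coloneqq\exists\bar z\,\exists x\,(M\bar zx\land\psi_w(\bar z,x))$ has $k$ variables. The value of $\psi_w(\bar\iota,a)$ is the product of the values of $W\bar\iota b$ over the endpoints $b$ of the $n\coloneqq d^{|w|}$ walks from $a$ with label $w$. Only $\bar\iota q$ and $\bar\iota p$ contribute to the value of $\phi_w$. With $R\coloneqq nr+2$ and $J\coloneqq[-R,(A_wc)(p)+2]$, we obtain from \eqref{eq:rules} that
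\[
\val{\pi_0}{\phi_w}=e\pol{H\cup J}{R}\qquad\text{and}\qquad\val{\pi_1}{\phi_w}=e\pol{H^+\cup J}{R}.
\]
If $(N_wv)_1<0$, then $(A_wc)(p)\leq-3$ by \cref{lem:graph}(1), so $J$ contains only negative numbers. If the two values were equal, adding $e\pol{[-R,2]\setminus\{0\}}{R}$ to both would contradict \cref{def:gaps}.
\end{proof}

For the converse we have to control all $k$-variable sentences. Call equalities, inequalities and the literals of the forms $E_\sigma$, $\neg E_\sigma$ and $\neg W$ \emph{plain}; their values are $0$ or $1$. An evaluation strategy is \emph{critical} if one of its leaves is $M\bar\iota q$, and every other leaf is either plain with value $1$ or an atom $W\bar\kappa a$ on a frame with neutral state.

\begin{lemma}\label{lem:noncritical}
If $\TT$ is not critical, then $\val{\pi_0}{\TT}=\val{\pi_1}{\TT}$.
\end{lemma}

\begin{proof}
This is clear if no leaf is $M\bar\iota q$ or some leaf has value $0$. Otherwise, for each leaf $M\bar\iota q$ there is another leaf which is an $M$-atom, a negated $M$-atom, or a $W$-atom on a frame whose state is not neutral. In both interpretations, the value of that leaf has a factor $\pol{J}{r'}$ with $J$ thick. By \cref{lem:thick}, we can change the values of the leaves $M\bar\iota q$ from $e\pol{H}{2}$ to $e\pol{H^+}{2}$, one at a time, without changing the product.
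\end{proof}

\subsection{A randomised strategy for Duplicator}

We shall move every critical strategy from $q$ to $p$. To do so, Duplicator plays a bijective pebble game on $U$ in which she preserves the plain literals and otherwise answers at random.

An \emph{arc} is a set $\{\kappa_1,\dots,\kappa_{k-2},a,b\}$ with one key of each sort and two distinct vertices. The colour of the tuple $\bar\kappa ab$ is the colour of the pair $(\sta(\bar\kappa a),\sta(\bar\kappa b))$. A map $f\colon D\to U$ with $D\subseteq U$ and $|D|\leq k$ is \emph{admissible} if it is injective, preserves sorts, and preserves the colour in case $D$ is an arc. Admissible maps are closed under restriction, send frames to frames, and preserve the values of plain literals. If $f$ is admissible with $|D|<k$ and $b\in U$, then the set of \emph{answers} to $b$ is
\[
\Ans(f,b)\coloneqq\{b'\in U: f\cup\{(b,b')\}\text{ is an admissible map}\}.
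\]
We call $b$ a \emph{$\lambda$-step} from $D$ if $D$ is a frame $\bar\kappa a$, the element $b\neq a$ is a vertex, and $\bar\kappa ab$ has colour $\lambda\in\Lambda$.

\begin{lemma}\label{lem:answers}
Let $f\colon D\to U$ be admissible with $|D|<k$.
\begin{bracketenumerate}
\item The sets $\Ans(f,b)$ partition $U$, and each of them arises from as many elements $b$ as it has members. Whether $\Ans(f,b)=\Ans(f,b_0)$ depends only on $D$, $b$ and $b_0$.
\item Let $b\notin D$ and let $F$ be a frame with $b\in F\subseteq D\cup\{b\}$. For $b'\in\Ans(f,b)$, consider the state of the image of $F$ under $f\cup\{(b,b')\}$. If $b$ is a $\lambda$-step from $D$, these states are the $\lambda$-neighbours of $\sta(f(D))$, each occurring once. If $b$ is not a $\lambda$-step for any $\lambda$, then at least three quarters of the answers give a high state.
\end{bracketenumerate}
\end{lemma}

\begin{proof}
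We use two facts. By regularity, the number of pairs of a given colour with a given first, or second, vertex does not depend on that vertex. Further, if one key ranges over its sort while the others are fixed, then the composition of the keys ranges over all permutations of $V$, each occurring once.

(1) Classify the elements of $U$ over $D$. Each element of $D$ is a class of its own. Any other element $b$ is classified by its sort and, if $D\cup\{b\}$ is an arc, by the colour of this arc, with its two vertices taken in a fixed order. Then $\Ans(f,b)$ is the corresponding class over $f(D)$. Corresponding classes have the same size. This is obvious if no arc arises. It follows from the first fact if an arc is completed by a vertex, and from the second if it is completed by a key.

(2) The claim about $\lambda$-steps holds by definition. Assume that $b$ is not such a step, and note that $D$ consists of $F\setminus\{b\}$ and at most one more element.

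Suppose that $b$ is a vertex. If $D$ contains no vertex, the states range over all of $V$, and $10/12$ of them are high. Otherwise $D$ is a frame, and the states range over the vertices that are distinct from and not adjacent to $\sta(f(D))$. These include at least nine high copies of $G_0$, so at least $9/12$ of them are high.

Suppose that $b\in K_j$. If $D\cup\{b\}$ is an arc, then the pair of its two states ranges uniformly over all pairs of the given colour. So each of the two states is uniformly distributed on $V$. If it is not an arc, then $\Ans(f,b)$ is $K_j$ with at most one element removed, and the proportion of high states is at least $10/12-1/|K_j|\geq3/4$.
\end{proof}

A random vertex $\xi\in V$ is \emph{$\ell$-good} if $\mathbb E[(A_wc)(\xi)]\geq0$ for all $w\in\Lambda^*$ with $|w|\leq\ell$. In particular, a $0$-good vertex has non-negative expected weight. It is \emph{safe} if
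\[
\mathbb E\bigl[\bigl(A_{w_1}(A_{\bar\lambda}A_\lambda-d\,\Id)A_{w_2}c\bigr)(\xi)\bigr]\geq0\qquad\text{for all }w_1,w_2\in\Lambda^*\text{ and }\lambda\in\Lambda.
\]

\begin{lemma}\label{lem:good}
Let $\xi$ be a random vertex.
\begin{bracketenumerate}
\item If $\xi$ is high with probability at least $1/2$, then it is safe and $\ell$-good for all $\ell$.
\item Let $\eta$ be a uniformly chosen $\lambda$-neighbour of $\xi$. If $\xi$ is safe, then so is $\eta$. If $\xi$ is $(\ell+1)$-good, then $\eta$ is $\ell$-good.
\item Let $\eta$ be a uniformly chosen $\bar\lambda$-neighbour of $\xi$, and $\zeta$ a uniformly chosen $\lambda$-neighbour of $\eta$ other than $\xi$. If $\xi$ is safe, then $\zeta$ is $\ell$-good for all $\ell$.
\end{bracketenumerate}
\end{lemma}

\begin{proof}
(1) The diagonal entries of $A_{\bar\lambda}A_\lambda$ equal $d$. So each matrix $P$ that is applied to $c$ in the two definitions is non-negative, has a constant row sum $\theta$, and does not connect different copies of $G_0$. Thus $Pc$ equals $\theta C$ on high vertices and is at least $-\theta C$ everywhere.

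(2) and (3) follow because, for every function $g$ on $V$, we have respectively
\[
\mathbb E[g(\eta)]=\frac{\mathbb E[(A_\lambda g)(\xi)]}{d}\qquad\text{and}\qquad
\mathbb E[g(\zeta)]=\frac{\mathbb E[((A_{\bar\lambda}A_\lambda-d\,\Id)g)(\xi)]}{d(d-1)}.\qedhere
\]
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:move}
Suppose that $(N_wv)_1\geq0$ for all $w\in\Sigma^*$ with $|w|\leq2m+1$. Let $\phi$ be a $k$-variable sentence of quantifier rank at most $m$, and let $\TT$ be a critical strategy for $\phi$ in which $n$ leaves are $W$-atoms. Then there is a strategy $\TT'$ for $\phi$ whose leaves are one occurrence of $M\bar\iota p$, plain literals of value $1$, and $n$ atoms $W\bar\kappa a$ on frames whose weights have a non-negative sum.
\end{lemma}

\begin{proof}
For a node $u$ of $\TT$, let $D_u$ be the range of its assignment. If $u$ quantifies a variable $x$, let $D_u^-$ be the set of values of the variables other than $x$. Then $|D_u^-|<k$, and both $D_u$ and the ranges at the children of $u$ arise from $D_u^-$ by adding at most one element. Let $u_0$ be the leaf $M\bar\iota q$, and call the path from $u_0$ to the root the \emph{trunk}.

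\medskip\noindent\emph{The random strategy.}
We choose admissible maps $f_u\colon D_u\to U$, spreading out from $u_0$ and using fresh randomness for each choice. To \emph{extend} a map $f$ to an element $b$ means to pick the image of $b$ uniformly from $\Ans(f,b)$. A bijection $h\colon U\to U$ \emph{fits} $f$ if $h(b)\in\Ans(f,b)$ for all $b$. By \cref{lem:answers}(1), such bijections exist, even if one answer is prescribed.
\begin{itemize}
\item At $u_0$, start with the map $\bar\iota q\mapsto\bar\iota p$, and extend it to the remaining element of $D_{u_0}$, if there is one.
\item A conjunction or disjunction node gets the same map as its children.
\item Let $u$ be a quantifier node on the trunk. Suppose that its child on the trunk belongs to the element $b_0$ and has the map $f'$. Let $f$ be the restriction of $f'$ to $D_u^-$, and obtain $f_u$ by extending $f$ to $D_u$. If $u$ is universal, also choose $h$ uniformly among the bijections that fit $f$ and satisfy $h(b_0)=f'(b_0)$. The child for $b$ gets the map $f\cup\{(b,h(b))\}$.
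\item Let $u$ be a quantifier node off the trunk, and let $f$ be the restriction of $f_u$ to $D_u^-$. Choose $h$ uniformly among the bijections that fit $f$. The child for $b$, if present, gets the map $f\cup\{(b,h(b))\}$.
\end{itemize}
Compose the assignment at each node $u$ with $f_u$. The maps at a quantifier node $u$ and at its children agree on $D_u^-$, and the children of a universal node are permuted by a bijection. So the result is an evaluation strategy $\TT'$ for $\phi$. The leaf $u_0$ becomes $M\bar\iota p$, plain leaves keep their value, and $W$-atoms remain on frames. By linearity of expectation, it suffices to show that the frame of each $W$-atom in $\TT'$ has non-negative expected weight.

\medskip\noindent\emph{The path to a leaf.}
Fix a leaf of $\TT$ that is a $W$-atom, and follow the path in $\TT$ from $u_0$ to this leaf. Its map arises from $\bar\iota q\mapsto\bar\iota p$ by a sequence of restrictions and at most $2m+1$ additions of a single element: at most one at $u_0$, at most $m$ on the way up, and at most $m$ on the way down. The domains in this sequence are fixed; only the images are random.

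Given the earlier maps in the sequence, each addition is an extension in the above sense, with at most one exception, which we call the \emph{turn}. It occurs if the path passes through a universal node on the trunk from the child for $b_0$ to the child for some $b\neq b_0$, and $\Ans(f,b)=\Ans(f,b_0)$. In that case the image of $b$ is uniformly distributed on $\Ans(f,b)\setminus\{f'(b_0)\}$.

We prove the following invariant. \emph{After $j$ additions, for every frame in the current domain, the state of its image is $(2m+1-j)$-good. It is also safe, unless the turn has already taken place.} At the end of the path, this gives the required bound on the expected weight.

Initially the only state is $p$. It is safe and $(2m+1)$-good by \cref{lem:graph} and the assumption on $v$. Restrictions preserve the invariant, and additions do not affect the old frames. So let $b\notin D$ be added to a map $f$ with domain $D$, and let $F$ be a frame with $b\in F\subseteq D\cup\{b\}$.

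Suppose first that this addition is not the turn. If $b$ is a $\lambda$-step, then by \cref{lem:answers}(2) the new state is a uniformly chosen $\lambda$-neighbour of $\sta(f(D))$, and \cref{lem:good}(2) applies. Otherwise the new state is high with probability at least $3/4$, and \cref{lem:good}(1) applies.

\medskip\noindent\emph{The turn.}
Now suppose that the addition is the turn, so that $\Ans(f,b)$ has $N\geq2$ elements. If $b$ is not a $\lambda$-step for any $\lambda$, the new state is high with probability at least $(3N/4-1)/(N-1)\geq1/2$, and \cref{lem:good}(1) applies again.

Otherwise $D$ is a frame $\bar\kappa a$, and both $b$ and $b_0$ are $\lambda$-steps from $D$. The domain of $f'$ is the arc $D\cup\{b_0\}$, which has the maximal size $k$. As the initial map has only $k-1$ elements, $f'$ is the result of the most recent addition, and that addition was an extension. We distinguish which element it added.
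\begin{itemize}
\item It added $b_0$. Given $f$, the element $f'(b_0)$ is then uniform on $\Ans(f,b)$. By symmetry, so is the image of $b$, and \cref{lem:good}(2) applies.
\item It added $a$. Put $\xi\coloneqq\sta(f'(\bar\kappa b_0))$, which is safe by the invariant. Then $\eta\coloneqq\sta(f(D))$ is a uniformly chosen $\bar\lambda$-neighbour of $\xi$, and the new state is a uniformly chosen $\lambda$-neighbour of $\eta$ other than $\xi$. So \cref{lem:good}(3) applies.
\item It added a key. By \cref{lem:answers}(2), $\sta(f(D))$ is then high with probability at least $3/4$. Neighbours of high vertices are high, so \cref{lem:good}(1) applies.
\end{itemize}
This establishes the invariant in all cases.
\end{proof}

\begin{proposition}\label{prop:equivalent}
If $(N_wv)_1\geq0$ for all $w\in\Sigma^*$ with $|w|\leq2m+1$, then $\pi_0\equiv^k_m\pi_1$.
\end{proposition}

\begin{proof}
Let $\phi$ be a $k$-variable sentence of quantifier rank at most $m$. Consider a critical strategy $\TT$ for $\phi$ with $n$ leaves that are $W$-atoms. Its value is $e\pol{H}{nr+2}$ in $\pi_0$ and $e\pol{H^+}{nr+2}$ in $\pi_1$.

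Take $\TT'$ from \cref{lem:move}. It is not critical, because it has no leaf $M\bar\iota q$. Each of its $W$-atoms has a value $\pol{J}{r}$, where $J$ is an interval whose least element is at most $0$ and whose greatest element is the weight of the frame. The sum of the weights is non-negative, so the sumset $I$ of these $n$ intervals contains $0$. In both interpretations, $\TT'$ has the value $e\pol{H^++I}{nr+2}$, and $H^+\subseteq H^++I$. By \eqref{eq:rules},
\[
\val{\pi_i}{\TT}+\val{\pi_i}{\TT'}=\val{\pi_i}{\TT'}\qquad\text{for }i\in\{0,1\}.
\]
Hence the critical strategies can be removed, one by one, from the sum in \cref{lem:strategies} without changing its value. The remaining summands agree in $\pi_0$ and $\pi_1$ by \cref{lem:noncritical}.
\end{proof}

\begin{proof}[Proof of \cref{thm:gaps,thm:main}]
The interpretations $\pi_0$ and $\pi_1$ are computable from $v$. By \cref{prop:separate,prop:equivalent}, we have $\pi_0\equiv^k\pi_1$ if, and only if, $(N_wv)_1\geq0$ for all $w\in\Sigma^*$. With \cref{lem:matrices}, this proves \cref{thm:gaps}.

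The semirings in \cref{thm:main} have gaps. On interpretations with polynomial values, sentences can be evaluated and their values compared, so $\equiv^k$ is in $\Pi^0_1$ and hence $\Pi^0_1$-complete. In particular it is not recursively enumerable, so no effective game characterises it.
\end{proof}

For $k=2$, the vocabulary is at most binary, and the sentences $\phi_w$ are modal formulae under a single existential quantifier. So the hardness holds for every fragment of two-variable logic that contains these sentences.

\subsection{Quantifier rank and elementary equivalence}

\begin{corollary}
Let $k\geq2$ and let $\Semi$ have gaps. There is no computable function that assigns to each pair of model-defining $\Semi$-interpretations of $\tau$ on $U$, with values given as polynomials in $e,s,t$, a number $m$ such that $\equiv^k_m$ implies $\equiv^k$ for this pair. In particular, no such $m$ depends only on $k$, $\tau$ and the size of the universe.
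\end{corollary}

\begin{proof}
Given $v$, compute $m$ for the pair $\pi_0,\pi_1$ and test whether $(N_wv)_1\geq0$ for all $w\in\Sigma^*$ with $|w|\leq2m+1$. If so, then $\pi_0\equiv^k\pi_1$ by \cref{prop:equivalent}, and the inequality holds for all $w$ by \cref{prop:separate}. This would decide the problem in \cref{lem:matrices}.
\end{proof}

With sufficiently many variables, the difficulty disappears.

\begin{proposition}\label{prop:elementary}
Elementary equivalence of finite interpretations is decidable on $\Bool[X]$, $\Sorb[X]$ and $\Sinf[X]$.
\end{proposition}

\begin{proof}
The sentences $\exists x_1\dots\exists x_n\bigwedge_{i<j}x_i\neq x_j$ separate universes of different sizes, so assume that $A=B=[1,n]$. For a multiset $\mu$ of literals over $[1,n]$, let $\phi_\mu$ state that there are distinct $x_1,\dots,x_n$ which satisfy the conjunction of the literals in $\mu$, with their multiplicities and with $x_i$ in place of $i$. Its value is the sum, over all permutations of $[1,n]$, of the product of the permuted literals.

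For any sentence $\phi$, consider its evaluation strategies in which all equalities and inequalities are true. The set of their multisets of literals is closed under permutations of $[1,n]$. By \cref{lem:strategies} and idempotence, the value of $\phi$ is therefore the sum of the values of finitely many $\phi_\mu$, and these do not depend on the interpretation. Thus $\pi_A\equiv\pi_B$ if, and only if, they agree on all $\phi_\mu$.

A monomial of a product $\prod_L\pi(L)^{\mu(L)}$ is obtained by choosing, for each literal $L$, how often each monomial of $\pi(L)$ is used, with total $\mu(L)$. Its exponents are linear in these numbers. Infinite exponents only require a case distinction on which of the numbers are positive. Hence the statement that a monomial occurs in $\val{\pi}{\phi_\mu}$, or is absorbed by a monomial of it, is a Presburger formula in $\mu$ and the exponents. So agreement on all $\phi_\mu$ is expressed by a computable sentence of Presburger arithmetic, which is decidable.
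\end{proof}

\section{Conclusion}

We have determined, for the standard semirings of provenance analysis, whether $k$-variable equivalence of finite interpretations can be characterised effectively. On $\N$, $\N[X]$, $\Trop$ and $\Vit$, the known pebble games suffice. On $\Bool[X]$, $\Sorb[X]$, $\Sinf[X]$ and $\Series$, the equivalence is undecidable already for two variables, so no change of the rules gives an effective game that is both sound and complete. Thus, passing from $\N[X]$ to its quotients $\Bool[X]$ and $\Sorb[X]$, which is done to simplify provenance information, turns a polynomial-time comparison problem into an undecidable one. Soundness is not affected: the bijective pebble game yields inexpressibility results on every semiring, including the separation of fixed-point logic from polynomial time.

Our impossibility result concerns a bounded number of variables. It does not exclude complete games for a bounded quantifier rank, or games whose winner cannot be verified. Two questions remain open. Our construction uses relations of arity $k$, and we do not know whether binary relations suffice for $k\geq3$. Further, having gaps is a sufficient condition for undecidability, and it would be interesting to find an exact algebraic criterion, at least for finitely generated absorptive semirings. The randomised strategies used here prove equivalence without comparing individual positions, and they may help with other questions for which the known games are too strict.

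\end{document}
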